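\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\def\U{\operatorname{U}}\def\SU{\operatorname{SU}}\def\O{\operatorname{O}}
\def\SO{\operatorname{SO}}\def\Sp{\operatorname{Sp}}\def\Spin{\operatorname{Spin}}
\def\GL{\operatorname{GL}}\def\Aut{\operatorname{Aut}}\def\Ad{\operatorname{Ad}}
\def\Ind{\operatorname{Ind}}\def\sgn{\operatorname{sgn}}\def\rank{\operatorname{rank}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\bbZ}{\mathbb{Z}}\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}\newcommand{\bbC}{\mathbb{C}}

\begin{document}

\title[The identity component of the functorial source]{Dimension data and the identity component of the functorial source}
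\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Langlands predicts that the pole orders of the L-functions of an automorphic representation form the dimension datum of a subgroup of the L-group, its functorial source. We study what this datum determines when the representation is not endoscopic, for an arbitrary L-group and with no condition on ramification. We prove that it always determines the Lie algebra of the source. For general linear groups, classical groups and all groups of rank at most $8$, it determines the identity component up to element-conjugacy. In particular, irreducible closed subgroups of $\U(N)$ with the same dimension datum have conjugate identity components. Two constructions show that these results are sharp. The first statement fails for elliptic subgroups of $\Sp(16)$, and the second fails for non-endoscopic subgroups of large spin groups.
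\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\pi$ be an automorphic representation of Ramanujan type of a reductive group over a number field. Langlands \cite{La} expects a reductive subgroup $\mathcal{H}_\pi$ of the L-group, the {\it functorial source} of $\pi$, such that $L(s,\pi,\rho)$ has a pole of order $\dim\rho^{\mathcal{H}_\pi}$ at $s=1$ for every representation $\rho$ of the L-group. The beyond endoscopy program (\cite{La}, \cite{Ar}) aims to recognize $\mathcal{H}_\pi$ from these pole orders. Examples of An, Yu and Yu \cite{AYY} show that this is impossible in general. In response to a refined question of Arthur \cite{Ar}, Jun Yu \cite{Yu2} restricted the problem to representations which are not endoscopic and have minimal ramification. He solved it for split, unitary and orthogonal groups, and left open the cases of wider ramification and of general L-groups. This paper treats both.

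We pass to maximal compact subgroups. Let $G$ be a compact Lie group. The {\it dimension datum} of a closed subgroup $H$ is the function $\DD_H(\rho)=\dim\rho^H$ on representations of $G$. Call $H$ {\it non-endoscopic} if
\[Z_{G^0}(H)\subset Z(G^0),\]
and {\it elliptic} if $Z_{G^0}(H)^0\subset Z(G^0)$. For the image of a Langlands parameter, the first condition says that its centralizer in the dual group is central, and the second says that the parameter is discrete. The S-subgroups of \cite{Yu2} are non-endoscopic subgroups whose component groups are cyclic and subject to a further constraint. We impose nothing on $\pi_0(G)$ or $\pi_0(H)$.

In this generality the component group cannot be recovered, for the reason found by Gassmann. The two groups $\Delta$ of order $27$ and exponent $3$ have the same cycle types in their regular actions. Hence the two irreducible subgroups $\U(1)^{27}\rtimes\Delta$ of $\U(27)$ have the same dimension datum. The problem is therefore to determine $H^0$.

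\begin{theorem}\label{T1}
Let $H_1,H_2$ be non-endoscopic subgroups of an arbitrary compact Lie group $G$, with $\DD_{H_1}=\DD_{H_2}$. Then $H_1$ and $H_2$ have isomorphic Lie algebras and the same number of components.
\end{theorem}

Two subgroups of $G$ are {\it element-conjugate} if some isomorphism between them sends every element to a $G$-conjugate of itself (cf. \cite{Lar}). Such subgroups have the same dimension datum, so no finer conclusion can be expected. They need not be conjugate when $G=\SO(2N)$ (\cite{Wa}).

\begin{theorem}\label{T2}
In Theorem \ref{T1}, $H_1^0$ and $H_2^0$ are element-conjugate in each of the following cases.
\begin{enumerate}
\item[(a)] $G$ is $\U(N)$, $\SU(N)$, $\Sp(N)$, $\SO(N)$, $\O(N)$ or $\U(N)\rtimes\langle\tau\rangle$.
\item[(b)] $H_1^0$ is semisimple, or has no simple factor of type $A_{2k}$.
\item[(c)] $G$ has rank at most $8$.
\end{enumerate}
\end{theorem}

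Case (c) includes the exceptional groups, triality and disconnected $E_6$. In $\U(N)$, non-endoscopic means irreducible, and element-conjugacy is conjugacy by character theory. We obtain the following extension of \cite[Theorem 2]{LP} to disconnected groups.

\begin{corollary}
Irreducible closed subgroups of $\U(N)$ with the same dimension datum have conjugate identity components.
\end{corollary}

The source of every cuspidal representation $\pi$ of $\GL_N$ is expected to be irreducible, so the pole orders should determine $\mathcal{H}_\pi^0$ up to conjugacy. Over number fields the existence of $\mathcal{H}_\pi$ remains conjectural. Over function fields, for $\pi$ with central character of finite order, the monodromy group is irreducible and has the required property (\cite{Laf}, \cite{De}). There the application is unconditional.

For the trace formula one also needs to control linear relations.

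\begin{theorem}\label{T3}
Let $H_1,\dots,H_s$ be non-endoscopic subgroups of $G$. Assume that $G$ is as in (a), or that every $H_j^0$ is as in (b). If $\sum_jc_j\DD_{H_j}=0$, then
\[\sum_{j:\ H_j^0\in\mathcal{K}}\frac{c_j}{|\pi_0(H_j)|}=0\]
for every element-conjugacy class $\mathcal{K}$ of connected closed subgroups.
\end{theorem}

By linear algebra, there is then a virtual representation of $G$ with rational coefficients on which $\DD_{H_j}$ takes the value $|\pi_0(H_j)|^{-1}$ if $H_j^0\in\mathcal{K}$, and $0$ otherwise. So in any such finite family, a fixed combination of pole orders isolates the sources with a given identity component.

The last two theorems show that the hypotheses are needed. In Theorem \ref{T1}, ``non-endoscopic'' cannot be weakened to ``elliptic''.

\begin{theorem}\label{T4}
For each $n\geq1$, the group $\Sp(12n+4)$ has two closed subgroups with the same dimension datum, both with centralizer $\{\pm1\}^2$, whose Lie algebras are
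\[\mathfrak{u}(2n+1)^2\oplus\mathfrak{sp}(n)^2\quad\text{and}\quad\mathfrak{so}(2n+2)^2\oplus\mathfrak{sp}(n)^4.\]
\end{theorem}

Theorems \ref{T2} and \ref{T3} do not extend to all $G$, even to all connected simple $G$.

\begin{theorem}\label{T5}
For some odd $N$, the group $\Spin(N)$ has two non-endoscopic subgroups with the same dimension datum whose identity components are not element-conjugate.
\end{theorem}

We now describe the proofs. Near the identity, the dimension datum sees only a character attached to the root system $\Phi$ of $H^0$, inside an enveloping root system $\Psi$. For S-subgroups, Yu shows that $\Phi$ contains the short roots of $\Psi$. Here this fails, and $\Phi$ may even be empty. Our substitute is a parity condition. Simply connected simple groups of many types have a canonical central involution. The product of these involutions over all simple factors of one kind commutes with $H$, whatever $\pi_0(H)$ is. It is therefore central in $G^0$, and we say that $\Phi$ is {\it even} in $\Psi$. We prove that evenness removes all equalities among the characters. It also removes all linear relations, except in components of type $B_n$. For classical $G$ the surviving relations are excluded by an argument with longest weights. For spin groups they lead to Theorem \ref{T5}.

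The method of root systems and their characters is due to Larsen and Pink \cite{LP}, who treated connected semisimple subgroups. The determinants in \S\ref{SS:classical}, the identities \eqref{Eq:acd} and the one-variable specialization in \S\ref{SS:exceptional} come from \cite{LP}, \cite{AYY} and \cite{Yu1}. Yu \cite{Yu1} classified equalities and linear relations for connected subgroups. We prove directly the independence statement that we need. Theorems \ref{T1}--\ref{T3} concern only identity components, so they do not contain the results of \cite{Yu2} on the other components of S-subgroups. The proof of Theorem \ref{T5} combines the alternating group trick of \cite{LP} with a parity construction in the spirit of \cite{CFI}.

Section \ref{S:even} introduces even subsystems, and Section \ref{S:characters} studies their characters. Section \ref{S:proofs} proves Theorems \ref{T1}--\ref{T3}. Sections \ref{S:elliptic} and \ref{S:spin} prove Theorems \ref{T4} and \ref{T5}.

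\smallskip
\noindent{\it Notation and conventions.} $\Sp(n)$ is the compact symplectic group of rank $n$, and $\tau$ denotes complex conjugation. A {\it subsystem} of a root system is a reduced subset stable under its own reflections. It may be empty and need not be closed. Simple roots are numbered as in Bourbaki. Haar measures have mass one.

\section{Non-endoscopic subgroups and even subsystems}\label{S:even}

\subsection{Passing to the identity component}

Let $\Phi$ be a reduced root system with Weyl group $W_\Phi$, and let $\delta_\Phi$ be half the sum of its positive roots. For a finite group $W\supset W_\Phi$ of isometries of a lattice containing $\Phi$, put
\[F_{\Phi,W}=\frac1{|W|}\sum_{\gamma\in W}\sum_{w\in W_\Phi}\sgn(w)\,e^{\gamma(\delta_\Phi-w\delta_\Phi)}.\]
Its constant term is $1$, and its longest weights form the orbit $W\cdot2\delta_\Phi$. By the denominator formula, $F_{\Phi,W_\Phi}$ is the Weyl density $|W_\Phi|^{-1}\prod_{\alpha\in\Phi}(1-e^\alpha)$.

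Let $H_1,\dots,H_s$ be closed subgroups of $G$. After conjugating them, choose maximal tori $T_j\subset H_j$ which are equal whenever they are $G$-conjugate. Fix one of these tori, call it $T$, and put $\Gamma=N_G(T)/Z_G(T)$. Fix a $\Gamma$-invariant inner product on $X^*(T)\otimes\bbR$. Write $\Phi_j$ for the root system of $(H_j^0,T_j)$.

\begin{lemma}\label{L:germ}
If $\sum_jc_j\DD_{H_j}=0$, then
\[\sum_{j:\ T_j=T}\frac{c_j}{|\pi_0(H_j)|}F_{\Phi_j,\Gamma}=0.\]
\end{lemma}

\begin{proof}
By the Peter--Weyl theorem, $\sum_jc_j\int_{H_j}f=0$ for every continuous class function $f$ on $G$. By monotone convergence, the same holds for the indicator function of a closed union of conjugacy classes.

Choose an open conjugation-invariant neighbourhood $U$ of $1$ which meets no $H_j\setminus H_j^0$. Let $B\subset T\cap U$ be a compact $\Gamma$-stable set of topological generators of $T$, and let $f$ be the indicator function of the union of its conjugates. If $T_j\neq T$, then $f$ vanishes at all topological generators of $T_j$, and so almost everywhere on $T_j$. An element of $G$ which conjugates a generator of $T$ into $T$ normalizes $T$, so $f|_T$ is the indicator function of $B$.

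The Weyl integration formula now shows that the sum in the lemma has integral zero over $B$. This sum is $\Gamma$-invariant and almost all elements of $T$ are generators, so it vanishes on $T\cap U$. Being a trigonometric polynomial, it vanishes identically.
\end{proof}

\begin{lemma}\label{L:conj}
If $T_j=T_k=T$ and $\Phi_j,\Phi_k$ are $\Gamma$-conjugate, then $H_j^0$ and $H_k^0$ are element-conjugate.
\end{lemma}

\begin{proof}
Some element of $N_G(T)$ induces an isomorphism of the two root data. It extends to an isomorphism $H_j^0\to H_k^0$. Every element of $H_j^0$ is conjugate in $H_j^0$ to an element of $T$, so this isomorphism preserves $G$-conjugacy classes.
\end{proof}

Let $\Psi$ be the union of the sets $\gamma\Phi_j$, for $\gamma\in\Gamma$ and $T_j=T$. Each $\beta\in\Psi$ is a root of a conjugate of some $H_j^0$. Hence $s_\beta\in\Gamma$, and $\beta^\vee$ is a cocharacter of $T$. It follows that $\Psi$ is a root system, possibly non-reduced, and that $W_\Psi\subset\Gamma$. Moreover $\beta$ is a weight of $T$ on $\mathfrak{g}_\bbC$, so it is trivial on $T\cap Z(G^0)$.

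\subsection{Even subsystems}

For an irreducible reduced root system $X$, define $v(X)$ in its coroot lattice, modulo twice that lattice, as follows.
\[\begin{array}{l|l}
X&v(X)\\\hline
A_{2k-1}&\alpha_1^\vee+\alpha_3^\vee+\dots+\alpha_{2k-1}^\vee\\
B_k\ (k\geq2)&\text{the coroot of a short root}\\
C_k\ (k\geq3)&\text{the sum of the coroots of $k$ orthogonal long roots}\\
D_k\ (k\geq5)&(e_1-e_2)^\vee+(e_1+e_2)^\vee\\
E_7&\alpha_2^\vee+\alpha_5^\vee+\alpha_7^\vee
\end{array}\]
For all other types put $v(X)=0$. In the listed cases, the value of the cocharacter $v(X)$ at $-1$ is the unique central involution of the simply connected group of type $X$ which is fixed by all automorphisms.

\begin{definition}
Let $\Phi$ be a subsystem of an irreducible root system $\Psi_0$. Sort the irreducible components of $\Phi$ into classes according to their type and root lengths. We call $\Phi$ even in $\Psi_0$ if, for each class, the sum $v$ of the $v(X)$ over the components $X$ in that class satisfies $\langle\beta,v\rangle\in2\bbZ$ for all $\beta\in\Psi_0$.
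\end{definition}

\begin{lemma}\label{L:even}
Suppose that $H_j$ is non-endoscopic and $T_j=T$. Then $\Phi_j\cap\Psi_0$ is even in $\Psi_0$ for every irreducible component $\Psi_0$ of $\Psi$.
\end{lemma}

\begin{proof}
Fix a type and root lengths, and let $z\in T$ be the product of the elements $v(X)(-1)$ over all components $X$ of $\Phi_j$ in this class. Then $z\in Z(H_j^0)$. The group $N_{H_j}(T)$ acts on $\Phi_j$ by isometries, so it permutes these components and their canonical involutions. Hence $z$ commutes with $H_j=H_j^0N_{H_j}(T)$, and so $z\in Z(G^0)$. Thus $\beta(z)=1$ for every $\beta\in\Psi_0$. Only the components $X\subset\Psi_0$ contribute to $\beta(z)$, which gives the assertion.
\end{proof}

\section{Characters of even subsystems}\label{S:characters}

Realize the classical root systems inside $BC_n=\{\pm e_i,\pm2e_i,\pm e_i\pm e_j\}$. A subsystem $\Phi$ partitions $\{1,\dots,n\}$ into {\it blocks}, by joining $i$ and $j$ when $\Phi$ contains a root $\pm e_i\pm e_j$. After sign changes, the roots supported on a block of size $m$ form the standard system $A_{m-1}$, $B_m$, $C_m$ (with $m\geq1$) or $D_m$ (with $m\geq2$). We speak of $A$-blocks, $B$-blocks and so on.

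The aim of this section is the following result.

\begin{proposition}\label{P:indep}
Let $\Psi_0$ be a reduced irreducible root system with Weyl group $W$. Consider the characters $F_{\Phi,W}$, where $\Phi$ runs over the $W$-classes of even subsystems.
\begin{enumerate}
\item[(i)] Unless $\Psi_0=B_n$ with $n\geq4$, they are linearly independent.
\item[(ii)] If $\Psi_0=B_n$ with $n\geq4$, they are pairwise distinct. Those for which $\Phi$ has no $A$-block of size at least $2$ are linearly independent.
\end{enumerate}
\end{proposition}

\subsection{Classical types}\label{SS:classical}

\begin{lemma}\label{L:blocks}
Let $\Phi$ be even in $B_n$, $C_n$, $D_n$ or $BC_n$. Let $Y$ be the union of its $C$-blocks of a given size, or the union of its $A$-blocks of a given even size. Then $Y$ is empty or equal to $\{1,\dots,n\}$. In $B_n$ and $BC_n$ it is empty.
\end{lemma}

\begin{proof}
The vector $v$ of the corresponding class of components is congruent to $\sum_{i\in Y}e_i$ modulo $2\bbZ^n$. Indeed, $D$-blocks of sizes $2$ and $3$ also give components of types $A_1$ and $A_3$, but each such block contributes a vector in $2\bbZ^n$. Now pair $v$ with the roots $e_i-e_j$, and with the roots $e_i$ when they are present.
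\end{proof}

Define a linear map $\mathcal{E}$ on $\bbQ[\bbZ^n]$ by $\mathcal{E}(e^\mu)=x_{|\mu_1|}\cdots x_{|\mu_n|}$. It is invariant under $W(B_n)$ and injective on the invariants of this group. Expanding determinants shows that $\mathcal{E}(F_{\Phi,W})$ is a product over the blocks of $\Phi$. Blocks of size $m$ and types $A,B,C,D$ contribute respectively
\begin{align*}
a_m&=\det(x_{|i-j|}),&b_m&=\det(x_{|i-j|}-x_{i+j-1}),\\
c_m&=\det(x_{|i-j|}-x_{i+j}),&d_m&=\tfrac12\det(x_{|i-j|}+x_{i+j-2}),
\end{align*}
where $1\leq i,j\leq m$. Note that $a_1=d_1=x_0$, and put $c_0=1$.

\begin{lemma}\label{L:poly}
For $m\geq1$ we have
\begin{equation}\label{Eq:acd}
a_{2m+1}=c_md_{m+1},\qquad 2a_{2m}=c_md_m+c_{m-1}d_{m+1},
\end{equation}
and
\begin{equation}\label{Eq:relation}
d_1a_3+d_2^2-4b_1d_1d_2+2b_1^2d_2=0.
\end{equation}
Each of the families $\{a_m\}$, $\{b_m,d_m\}$ and $\{c_m,d_m\}$, with $m\geq1$, is algebraically independent.
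\end{lemma}

\begin{proof}
Let $M=(x_{|i-j|})_{-m\leq i,j\leq m}$. In the basis $e_0$, $(e_j\pm e_{-j})/\sqrt2$, it splits as $M_+\oplus M_-$, with determinants $d_{m+1}$ and $c_m$. This gives the first identity. Deleting the last row and column of $M$, $M_+$, $M_-$ gives the minors $a_{2m}$, $d_m$, $c_{m-1}$. The last diagonal entry of $M^{-1}$ is the mean of those of $M_+^{-1}$ and $M_-^{-1}$, which gives the second identity. Equation \eqref{Eq:relation} follows from $a_3=c_1d_2$, together with $b_1=x_0-x_1$, $c_1=x_0-x_2$ and $d_2=x_0^2+x_0x_2-2x_1^2$.

The variables of largest index occurring in $a_m$, $b_m$, $d_m$ are $x_{m-1}$, $x_{2m-1}$, $x_{2m-2}$. So the first two families are algebraically independent. By \eqref{Eq:acd}, the ring generated by the $2m+1$ elements $c_1,\dots,c_m,d_1,\dots,d_{m+1}$ contains $a_1,\dots,a_{2m+1}$. So the third family is independent too.
\end{proof}

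\begin{proof}[Proof of Proposition \ref{P:indep} for classical types]
In type $A_{n-1}$, distinct classes of subsystems give distinct monomials in the $a_m$, and we are done.

Let $\Psi_0=C_n$ $(n\geq2)$ or $D_n$ $(n\geq4)$. By Lemma \ref{L:blocks}, the polynomial of an even subsystem is of one of three kinds:
\begin{enumerate}
\item[(1)] a monomial in the $d_m$ and the $a_{2m+1}=c_md_{m+1}$;
\item[(2)] $c_m^{n/m}$;
\item[(3)] $a_{2m}^{n/2m}$.
\end{enumerate}
Regard these as polynomials in the independent variables $c_m,d_m$. Those of kinds (1) and (2) are distinct monomials. By \eqref{Eq:acd}, $a_{2m}^{n/2m}$ contains the monomial $(c_md_m)^{n/2m}$, which occurs in no other polynomial of the list. So the list is linearly independent.

The blocks determine the $W$-class, except that in $D_n$ each polynomial of kind (3) belongs to two classes $\Phi_m^\pm$. It remains to see that the differences $F_{\Phi_m^+,W}-F_{\Phi_m^-,W}$ are independent. The vectors $2\delta_{\Phi_m^\pm}$ have no zero coordinate and differ by one sign change, so they are not $W$-conjugate. Their squared length $n(4m^2-1)/3$ increases with $m$. Comparing longest weights proves the claim.

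Let $\Psi_0=B_n$ $(n\geq3)$. By Lemma \ref{L:blocks}, all $A$-blocks have odd size. If none has size at least $3$, the polynomial is a monomial in the $b_m$ and $d_m$, and these monomials are independent. For $n=3$ the only other polynomial is $a_3$. It does not lie in the polynomial ring $\bbQ[b_m,d_m]$, because \eqref{Eq:relation} expresses $d_1a_3$ as an element not divisible by $d_1$.

Finally we prove distinctness in $B_n$. At $x_0=1$, the constant terms of $a_m,b_m,c_m,d_m$ are $1$. The linear term of $b_m$ is $-x_1-x_3-\dots-x_{2m-1}$, and the other linear terms involve only even indices. Hence the polynomial of $\Phi$ determines its $B$-blocks. After cancelling them we have a monomial of kind (1), which determines the other blocks.
\end{proof}

\subsection{Exceptional types}\label{SS:exceptional}

Normalize the short roots of $\Psi_0$ to have squared length $2$. The linear map $e^\mu\mapsto q^{|\mu|^2/2}$ is $W$-invariant, and $|\delta-w\delta|^2/2=(\delta,\delta-w\delta)$. By the denominator formula, this map sends $F_{\Phi,W}$ to
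\[P_\Phi(q)=\prod_{\alpha\in\Phi^+}\bigl(1-q^{(\delta_\Phi,\alpha)}\bigr).\]
We call $\deg P_\Phi=2|\delta_\Phi|^2$ the {\it degree} of $\Phi$. In a nontrivial linear relation, the largest degree must occur at least twice. We use the classification of subsystems (\cite{Dy}, \cite{Os}).

\begin{proof}[Proof of Proposition \ref{P:indep} for $E_6,E_7,E_8$]
Let $Q\subset P$ be the root and weight lattices. The vector $v$ of a class of components is a sum of $t$ orthogonal roots, and evenness means that $v\in2P$. For $E_6$ and $E_8$ this forces $v\in2Q$, so $4\mid t$. For $E_7$, squared lengths in $P$ are congruent to $0$ or $3/2$ modulo $2$, so $t\equiv0$ or $3\pmod4$. Thus a class with $v\neq0$ is one of the following:
\[E_6:\ 4A_1;\qquad E_7:\ 3A_1,4A_1,7A_1,2A_3,A_5,A_7,E_7;\qquad E_8:\ 4A_1,8A_1,2A_3,A_7.\]
All other components have type $A_{2k}$, $D_4$, $E_6$ or $E_8$. The classification leaves the following candidates, with their degrees in brackets.

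\smallskip
\noindent$E_6$: $\emptyset$ [0]; $A_2$, $4A_1$ [4]; $2A_2$ [8]; $3A_2$ [12]; $A_4$ [20]; $D_4$ [28]; $E_6$ [156].

\smallskip
\noindent$E_7$: $\emptyset$ [0]; $3A_1$ [3]; $A_2$, $4A_1$ [4]; $A_2+3A_1$, $7A_1$ [7]; $2A_2$ [8]; $3A_2$ [12]; $A_4$, $2A_3$ [20]; $A_4+A_2$ [24]; $D_4$ [28]; $D_4+3A_1$ [31]; $A_5$ [35]; $A_5+A_2$ [39]; $A_6$ [56]; $A_7$ [84]; $E_6$ [156]; $E_7$ [399].

\smallskip
\noindent$E_8$: $\emptyset$ [0]; $A_2$, $4A_1$ [4]; $2A_2$, $A_2+4A_1$, $8A_1$ [8]; $3A_2$ [12]; $4A_2$ [16]; $A_4$, $2A_3$ [20]; $A_4+A_2$ [24]; $D_4$ [28]; $D_4+A_2$, $D_4+4A_1$ [32]; $2A_4$ [40]; $A_6$, $2D_4$ [56]; $A_7$ [84]; $A_8$ [120]; $E_6$ [156]; $E_6+A_2$ [160]; $E_8$ [1240].

\smallskip
Each listed type forms one $W$-class, except that $3A_1,4A_1,A_5$ in $E_7$ and $4A_1,2A_3,A_7$ in $E_8$ form two each. In each of these cases one class is not even. Namely, take the simple roots indexed by
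\begin{gather*}
\{1,4,6\},\quad\{2,3,5,7\},\quad\{1,3,4,5,6\},\\
\{1,3,4,6,7,8\},\quad\{1,3,4,5,6,7,8\},
\end{gather*}
for $3A_1,4A_1,A_5,2A_3,A_7$ respectively. The vector $v$ then pairs oddly with $\alpha_1$ or $\alpha_2$. So each type occurs at most once among the even classes.

Suppose there is a nontrivial relation, with largest degree $e$. A subsystem of degree $e$ has
\[P_\Phi=\pm\bigl(q^e-\rank(\Phi)\,q^{e-1}+\cdots\bigr),\]
and subsystems of equal degree in a list have different ranks. Hence, if exactly two subsystems of degree $e$ occur in the relation, one of degree $e-1$ must also occur. By the lists, only two possibilities remain.

The first is $e=8$ in $E_8$. The six polynomials $P_\Phi$ of degree at most $8$ vanish at $q=1$ to the distinct orders $0,3,4,6,7,8$. So they are independent.

The second is $e=4$ in $E_7$, with $3A_1$ occurring in the relation. The character of the even subsystem $3A_1$ contains the weight $v\in2P$, of squared length $6$. The weights of this length in the character of $A_2$ are conjugate to $2\alpha+\beta$, with $\alpha,\beta$ roots. Those in the character of $4A_1$ are conjugate to sums of three of its four positive roots, and the sum of all four lies in $2P$. In both cases they are congruent to a root modulo $2P$, and no root lies in $2P$. So the weight $v$ cannot cancel, a contradiction.
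\end{proof}

\begin{proof}[Proof of Proposition \ref{P:indep} for $F_4,G_2$]
Superscripts $L$ and $S$ indicate long and short roots. In $G_2$, an even subsystem has no component $A_1$. The remaining subsystems $\emptyset,A_2^S,A_2^L,G_2$ have distinct degrees $0,4,12,28$.

In $F_4$, evenness means that $v$ lies in twice the coroot lattice. Coroots of long and short roots have squared lengths $1$ and $2$, and all squared lengths in the coroot lattice are integers. Hence $4$ divides $|v|^2$. A class with $v\neq0$ is therefore one of $4A_1^L$, $2A_1^S$, $4A_1^S$, $A_3^S$, $2B_2$, $C_4$. The roots orthogonal to $A_2^L$ form $A_2^S$, and conversely. This leaves the following candidates, each a single $W$-class.

\smallskip
\noindent$\emptyset$ [0]; $2A_1^S$ [2]; $A_2^S$, $4A_1^S$ [4]; $A_2^L$, $4A_1^L$ [8]; $A_3^S$ [10]; $A_2^L+A_2^S$ [12]; $2B_2$ [20]; $D_4^S$ [28]; $D_4^L$ [56]; $C_4$ [60]; $F_4$ [156].

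\smallskip
The largest degree in a relation must be $4$ or $8$. Cancelling the leading terms leaves a nonzero multiple of
\[P_{A_2^S}+P_{4A_1^S}=2(1-q)^3\quad\text{or}\quad P_{A_2^L}+P_{4A_1^L}=2(1-q^2)^3.\]
These have degrees $3$ and $6$, while the remaining terms have degrees at most $2$ and $4$ respectively. This is a contradiction.
\end{proof}

\section{Distinction and linear independence}\label{S:proofs}

Keep the notation of Section \ref{S:even}, and assume that all $H_j$ are non-endoscopic. Then $\Psi$ is reduced. Indeed, in a component $BC_n$ the root $2e_i$ would belong to the root system of a conjugate of some $H_j$, contrary to Lemmas \ref{L:even} and \ref{L:blocks}.

Let $\Psi_1,\dots,\Psi_r$ be the components of $\Psi$, with Weyl groups $W_i$. Under the identification $\bbQ[\bbZ\Psi]=\bigotimes_i\bbQ[\bbZ\Psi_i]$, every subsystem $\Phi$ satisfies
\begin{equation}\label{Eq:tensor}
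F_{\Phi,W_\Psi}=\bigotimes_iF_{\Phi\cap\Psi_i,W_i}.
\end{equation}

\subsection{Arbitrary groups}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Lemma \ref{L:germ} to $\DD_{H_1}-\DD_{H_2}=0$. Constant terms show that $T_1=T_2=T$ and $|\pi_0(H_1)|=|\pi_0(H_2)|$. Thus $F_{\Phi_1,\Gamma}=F_{\Phi_2,\Gamma}$.

Average this equality over the group $\Aut(\Psi)$ of automorphisms of $\bbZ\Psi$ preserving $\Psi$. Identify each $\Psi_i$ with a fixed model of its type, and put $f_{j,i}=F_{\Phi_j\cap\Psi_i,\Aut(\Psi_i)}$. By \eqref{Eq:tensor}, the tensors $\bigotimes_if_{1,i}$ and $\bigotimes_if_{2,i}$ agree after symmetrizing over isomorphic components. Hence $\prod_if_{1,i}=\prod_if_{2,i}$ in the symmetric algebra of the direct sum, over the models, of the group algebras of their root lattices.

By unique factorization, the linear factors agree up to order and scalars. The scalars are $1$, since each $f_{j,i}$ has constant term $1$. By Lemma \ref{L:even} and Proposition \ref{P:indep}, $f_{j,i}$ determines the $\Aut(\Psi_i)$-class of $\Phi_j\cap\Psi_i$. In case (ii) of the proposition this uses $\Aut(B_n)=W(B_n)$. So $\Phi_1$ and $\Phi_2$ are conjugate under $\Aut(\Psi)$. As the two groups also have the same rank, their Lie algebras are isomorphic.
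\end{proof}

\subsection{Excluding $A$-blocks}

\begin{lemma}\label{L:noA}
Let $H=H_j$ with $T_j=T$, and put $\Phi=\Phi_j$. Assume that $G$ is as in (a) or that $H^0$ is as in (b). Then $\Phi$ has no $A$-block of size at least $2$ in any component $B_n$ $(n\geq4)$ of $\Psi$.
\end{lemma}

\begin{proof}
Suppose there is such a block. Its size is odd by Lemma \ref{L:blocks}, so $H^0$ has a simple factor of type $A_{2k}$. A signed sum of the $e_i$ over the block is orthogonal to $\Phi$, so $H^0$ is not semisimple. This settles (b).

In case (a), let $V$ be the natural complex representation of $G^0$. Put $H'=H\cap G^0$ if $G=\U(N)\rtimes\langle\tau\rangle$, and $H'=H$ otherwise. We claim that $H'$ acts irreducibly on $V$.

For $\U(N)$, $\SU(N)$ and $\Sp(N)$ this follows from Schur's lemma. For $\SO(N)$ and $\O(N)$, the centralizer of $H$ in $\O(N)$ has order at most $4$. If $V$ is reducible, it is therefore a sum of two absolutely irreducible real representations. Both have odd dimension, since otherwise $-1$ on one summand would be a noncentral element of $\SO(N)$ commuting with $H$. On each summand, the weights of $Z(H^0)^0$ form one $H$-orbit which is stable under negation. Odd dimension forces these weights to vanish. Then $H^0$ is semisimple, which we have excluded.

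For $\U(N)\rtimes\langle\tau\rangle$ we may assume that $H\neq H'$. The centralizer $C$ of $H'$ in $\U(N)$ is a product of unitary groups. An element of $H\setminus H'$ acts on $C$ with square one and with fixed group contained in $\{\pm1\}$. It therefore acts by $-1$ on the Lie algebra. So $C=\U(1)^k$ with fixed group $\{\pm1\}^k$, and $k=1$. This proves the claim.

Let $L$ be the set of longest weights of $V$. It is stable under $W_\Psi$. By Clifford's theorem, $L$ consists of the extreme weights of the constituents of $V|_{H^0}$, and it is a single orbit of $N_{H'}(T)$. Hence $\sum_{\alpha\in\Phi}(\alpha,\lambda)^2$ is constant for $\lambda\in L$.

Let $I$ be an $A$-block of size $m\geq2$ in a component $B_n$. Choose signs so that its roots are $e_i-e_j$, and write $\lambda_i$ for the coordinates of $\lambda$ along this component. The block contributes to the above sum a positive multiple of
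\[m\sum_{i\in I}\lambda_i^2-\Bigl(\sum_{i\in I}\lambda_i\Bigr)^2.\]
Sign changes of the coordinates in $I$ preserve $L$ and leave all other contributions unchanged. So $(\sum_{i\in I}\pm\lambda_i)^2$ does not depend on the signs, and at most one $\lambda_i$ with $i\in I$ is nonzero. Since $W(B_n)$ also permutes the coordinates, at most one of $\lambda_1,\dots,\lambda_n$ is nonzero. Their differences are integers, so they are all integers. Every weight of $V$ is congruent modulo $\bbZ\Phi$ to an element of $L$. Hence every weight has integral coordinates along this component.

Let $Y$ be the union of the $A$-blocks of size at least $2$ in all components $B_n$ $(n\geq4)$. For a weight $\mu$ of $V$, put
\[p(\mu)=\sum_{i\in Y}\mu_i\pmod2.\]
This is invariant under $N_{H'}(T)$, which permutes these coordinates up to sign. It is also unchanged by adding roots of $\Phi$. Thus $p$ is constant on the weights of $V$. But for $i\in Y$, the short root $e_i\in\Psi$ is a weight of $\mathfrak{g}_\bbC\subset V\otimes V^*$. So it is the difference of two weights of $V$, on which $p$ takes different values. This is a contradiction.
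\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Consider the subsystems of $\Psi$ which are even in every component and satisfy the conclusion of Lemma \ref{L:noA}. They include all $\Phi_j$ with $T_j=T$. By \eqref{Eq:tensor} and Proposition \ref{P:indep}, the characters $F_{\Phi,W_\Psi}$ of their $W_\Psi$-classes are linearly independent. The group $\Gamma$ permutes these classes, so the characters $F_{\Phi,\Gamma}$ of their $\Gamma$-classes are also independent.

By Lemma \ref{L:germ}, the sum of $c_j/|\pi_0(H_j)|$ vanishes over those $j$ for which $T_j=T$ and $\Phi_j$ lies in a given $\Gamma$-class. By Lemma \ref{L:conj}, the sum in the theorem is a sum of such sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Cases (a) and (b) follow from Theorem \ref{T3}. In (b), note that $H_2^0$ satisfies the hypothesis too, by Theorem \ref{T1}.

In case (c), it suffices by Lemma \ref{L:conj} to show that $F_{\Phi_1,\Gamma}=F_{\Phi_2,\Gamma}$ forces $\Phi_1,\Phi_2$ to be $\Gamma$-conjugate. If $\Psi$ has no component $B_n$ with $n\geq4$, the proof of Theorem \ref{T3} applies. If it has exactly one, say $\Psi_1$, then $\Gamma$ acts on $\Psi_1$ through $W_1$, and
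\[F_{\Phi_j,\Gamma}=F_{\Phi_j\cap\Psi_1,W_1}\otimes F_{\Phi_j\setminus\Psi_1,\Gamma}.\]
Both factors have constant term $1$, so each is independent of $j$. Apply Proposition \ref{P:indep}(ii) to the first factor, and the proof of Theorem \ref{T3} to the second.

The only other possibility is $\Psi=B_4\sqcup B_4$. Then $\Gamma$ acts as $W_\Psi$ or as $\Aut(\Psi)$. In the first case apply Proposition \ref{P:indep}(ii) to both factors of \eqref{Eq:tensor}. In the second case use the proof of Theorem \ref{T1}.
\end{proof}

\section{Elliptic subgroups with the same dimension datum}\label{S:elliptic}

In $\Sp(N)$, and in $\SO(N)$ for odd $N$, conjugacy classes are determined by characteristic polynomials. Two subgroups therefore have the same dimension datum if the characteristic polynomials of their Haar-random elements have the same distribution.

Let $V_U$, $V_O$, $V_S$ be the complex representations of dimensions $4n+2$, $2n+2$, $2n$ given by
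\[\U(2n+1)\rtimes\langle\tau\rangle\subset\O(4n+2),\qquad\O(2n+2),\qquad\Sp(n).\]
Let $p_O(x)$ and $p_S(x)$ denote the characteristic polynomials of independent random elements of $\SO(2n+2)$ and $\Sp(n)$.

\begin{lemma}\label{L:laws}
On the three cosets
\[\U(2n+1),\qquad\U(2n+1)\tau,\qquad\O(2n+2)\setminus\SO(2n+2),\]
the characteristic polynomial is distributed respectively as
\[p_O(x)p_S(x),\qquad(x^2-1)p_S(x^2),\qquad(x^2-1)p_S(x).\]
\end{lemma}

\begin{proof}
The first statement is the identity $a_{2n+1}=c_nd_{n+1}$ of \cite{AYY}. For the others we use the Weyl integration formula for a coset $gK$ of a connected group $K$ (\cite[Proposition 2.3]{We}). It says that class functions may be integrated over $Sg$, where $S$ is a maximal torus of $Z_K(g)$, with density proportional to $|\det(1-\Ad(tg))|$ on $\mathfrak{k}/\mathfrak{s}$.

For $g=\tau$, take $t\in\SO(2n+1)$ with eigenvalues $1$ and $t_j^{\pm1}$. Then $t\tau$ acts on $V_U$ as $t\oplus(-t)$. The involution $\tau$ acts by $+1$ on $\mathfrak{so}(2n+1)$ and by $-1$ on symmetric matrices. So the density is proportional to
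\[\prod_{i<j}\prod_{\pm,\pm}(1-t_i^{\pm2}t_j^{\pm2})\prod_j\prod_\pm(1-t_j^{\pm4}).\]
This is the Weyl density of $\Sp(n)$ in the variables $t_j^2$.

For a reflection $g\in\O(2n+2)$, the eigenvalues of $tg$ are $1$, $-1$ and $t_j^{\pm1}$. The density is proportional to $\prod(1-t_i^{\pm1}t_j^{\pm1})\prod(1-t_j^{\pm1})(1+t_j^{\pm1})$, which is the Weyl density of $\Sp(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\Delta=\langle a,b\mid a^{16}=b^2=1,\ bab=a^7\rangle$ be the semidihedral group of order $32$. It has quaternion subgroups $Q=\langle a^2,ab\rangle$ and $Q'=\langle a^4,ab\rangle$, and dihedral subgroups $D=\langle a^2,b\rangle$ and $D'=\langle a^4,b\rangle$. The numbers of fixed points on the coset spaces are as follows.
\[\begin{array}{c|ccccc}
&a^{4k}&a^{4k+2}&a^{2k+1}&a^{2k}b&a^{2k+1}b\\\hline
\Delta/Q'&4&0&0&0&2\\
\Delta/D&2&2&0&2&0\\
\Delta/Q&2&2&0&0&2\\
\Delta/D'&4&0&0&2&0
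\end{array}\]
Hence each $\gamma\in\Delta$ has the same cycle type on $\Delta/Q'\sqcup\Delta/D$ as on $\Delta/Q\sqcup\Delta/D'$.

Let $Q$ act through $Q/Q'$ on $V_U$ by $\tau$ and on $V_O$ by a reflection. Let $D$ and $D'$ act trivially on $V_S$. Put
\[V_1'=\Ind_Q^\Delta V_U\oplus\Ind_D^\Delta V_S,\qquad V_2'=\Ind_Q^\Delta V_O\oplus\Ind_{D'}^\Delta V_S.\]
Letting the connected groups act summand by summand, we obtain representations of
\begin{align*}
J_1&=\bigl(\U(2n+1)^{\Delta/Q}\times\Sp(n)^{\Delta/D}\bigr)\rtimes\Delta,\\
J_2&=\bigl(\SO(2n+2)^{\Delta/Q}\times\Sp(n)^{\Delta/D'}\bigr)\rtimes\Delta.
\end{align*}
Both representations have dimension $12n+4$.

Fix $\gamma\in\Delta$, and take a random element over $\gamma$. An $m$-cycle of $\gamma$ on one of the coset spaces contributes the factor $\det(x^m-h)$ to the characteristic polynomial. Here $h$ is the product around the cycle. It is uniformly distributed on a connected component, independently for different cycles.

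Suppose that $\gamma$ has $u_m$ cycles of length $m$ on $\Delta/Q$ which lift to two $m$-cycles on $\Delta/Q'$, and $w_m$ which lift to one $2m$-cycle. By Lemma \ref{L:laws}, a cycle of the first kind contributes $p_O(x^m)p_S(x^m)$ on $V_1'$ and $p_O(x^m)$ on $V_2'$. A cycle of the second kind contributes $(x^{2m}-1)p_S(x^{2m})$ on $V_1'$ and $(x^{2m}-1)p_S(x^m)$ on $V_2'$.

So only the numbers of factors $p_S(x^m)$ need to be compared. Write $z_m$ for the number of $m$-cycles, and put $w_{m/2}=0$ for odd $m$. The number on $V_1'$ minus the number on $V_2'$ is
\begin{align*}
&u_m+w_{m/2}+z_m(\Delta/D)-w_m-z_m(\Delta/D')\\
&\qquad=z_m(\Delta/Q')-z_m(\Delta/Q)+z_m(\Delta/D)-z_m(\Delta/D')=0.
\end{align*}
Thus the two characteristic polynomials have the same distribution over each $\gamma$.

Let $M$ be the two-dimensional representation of $\Delta$ in which $a$ acts by $\operatorname{diag}(\zeta,\zeta^7)$, with $\zeta=e^{2\pi i/16}$, and $b$ exchanges the coordinates. Its restrictions to $Q,Q'$ are irreducible and symplectic. Its restrictions to $D,D'$ are irreducible and orthogonal. Put $V_i=V_i'\otimes M$. Since we compared each $\gamma$ separately, the characteristic polynomials on $V_1$ and $V_2$ again have the same distribution.

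Each $V_i$ is the sum of two induced representations, and both are symplectic, because $V_U,V_O$ are orthogonal and $V_S$ is symplectic. In each of the two, the $J_i^0$-isotypic components are permuted transitively. The stabilizer of one of them is $Q'$, $Q$, $D$ or $D'$, and it acts irreducibly on the multiplicity space $M$. So the two summands are irreducible. They are not isomorphic, as different ideals of the Lie algebra act on them. The images of $J_1,J_2$ therefore lie in $\Sp(12n+4)$ and have centralizer $\{\pm1\}^2$. They have the stated Lie algebras.
\end{proof}

\section{Non-endoscopic subgroups of spin groups}\label{S:spin}

\subsection{The construction}

Consider the following block diagonal subgroups of $\O(10)$:
\begin{align*}
L_1&=(\U(3)\rtimes\langle\tau\rangle)\times\O(2)\times\O(1)^2,&L_2&=\O(4)^2\times\O(1)^2,\\
L_3&=\O(4)\times\O(3)\times\O(2)\times\O(1),&L_4&=\O(4)\times\O(3)^2.
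\end{align*}
The group $L=L_1\times\dots\times L_4$ has $15$ displayed factors. Each acts absolutely irreducibly on its own block, and its two components are distinguished by the determinant there. Identify $\pi_0(L)$ with $\Lambda=\mathbb{F}_2^{15}$.

Let $\nu_i$ be the distribution of the characteristic polynomial on $L_i^0$. Equation \eqref{Eq:relation} says that $\nu_1+\nu_2-4\nu_3+2\nu_4=0$. Hence
\begin{equation}\label{Eq:wedge}
\sum_{\kappa\in S_4}\sgn(\kappa)\,\nu_{\kappa(1)}\otimes\dots\otimes\nu_{\kappa(4)}=0.
\end{equation}
We add an auxiliary representation which distinguishes even from odd permutations on the identity component, but on no other component of $L$.

Write $R_k$ for the real irreducible representation of $\SO(3)$ of dimension $2k+1$. Let $K=K_1\times\dots\times K_4$, with each $K_i=\SO(3)$. For $\sigma\in S_4$, let $N_\sigma$ be the tensor product of the representations $R_{\sigma(i)+1}$ of the $K_i$.

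Let $C$ be a product of $60$ copies of $\SO(3)$, labelled $C_{j,\epsilon}$ and $C'_{j,\epsilon}$ for $1\leq j\leq15$ and $\epsilon\in\mathbb{F}_2$. An element $\gamma\in\Lambda$ acts on $C$ by adding $\gamma_j$ to $\epsilon$ in both labels. For $u,u'\in\Lambda$, let $R_{u,u'}$ be the tensor product over all $j$ of the representations $R_{2j+4}$ of $C_{j,u_j}$ and $R_{2j+5}$ of $C'_{j,u'_j}$.

Put $\Omega=\Lambda\sqcup\Omega_+$, where
\[\Omega_\pm=\bigl\{(\sigma,u,u')\in S_4\times\Lambda^2:\ \sgn(\sigma)=\pm(-1)^{\sum_j(u_j+u'_j)}\bigr\}.\]
The group $\Lambda$ acts freely on $\Omega$ by translating $u$ and $u'$ simultaneously. Attach to each $\omega\in\Omega$ a representation $R(\omega)$ of $K\times C$ of odd dimension:
\[R(u)=R_{u,u},\qquad R(\sigma,u,u')=N_\sigma\otimes R_{u,u'}.\]
Put $\Sigma=\{\pm1\}^\Omega$ and $J=K\times((C\times\Sigma)\rtimes L)$, where $L$ acts through $\Lambda$. Then $J$ acts on $P_+=\bigoplus_{\omega\in\Omega}R(\omega)$. The $\omega$-coordinate of $\Sigma$ acts by a scalar on $R(\omega)$, and $\Lambda$ permutes the summands. Define $P_-$ and its group in the same way, using $\Omega_-$.

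For $\kappa\in S_4$ put
\[V_\kappa=\bigoplus_{i=1}^4\bigl(\bbR^{10}\otimes R_1\bigr)\oplus P_+,\]
where $L_{\kappa(i)}\times K_i$ acts on the $i$-th summand. The dimension of $V_\kappa$ is even, and we put $N=\dim V_\kappa+1$. The representation $V_\kappa\oplus\det V_\kappa$ maps $J$ to $\SO(N)$. Let $H_\kappa\subset\Spin(N)$ be the inverse image of the image of $J$. Theorem \ref{T5} follows from the next three lemmas.

\subsection{Verification}

\begin{lemma}
Each $H_\kappa$ is non-endoscopic.
\end{lemma}

\begin{proof}
The representation $V_\kappa$ is a sum of absolutely irreducible real representations of dimension at least $3$. There is one for each of the $15$ blocks of $L$, and one for each $\Lambda$-orbit in $\Omega$. The determinants of the former are the $15$ coordinate characters of $\Lambda$. The determinant of an orbit summand restricts on $\Sigma$ to the product of the coordinates in that orbit. So all these determinants are independent over $\mathbb{F}_2$. In particular, $V_\kappa\oplus\det V_\kappa$ is multiplicity free.

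An element of $\SO(N)$ commuting with $J$ is therefore $-1$ on an even-dimensional sum $V'$ of constituents, and $+1$ on the complement. Its lifts to $\Spin(N)$ are the two volume elements of $V'$ in the Clifford algebra. Conjugation by $h\in H_\kappa$ multiplies them by $\det(h|_{V'})$. This character is trivial only if $V'$ is zero or the whole space, and the whole space has odd dimension. So the centralizer of $H_\kappa$ is the center.
\end{proof}

\begin{lemma}
All $H_\kappa$ have the same dimension datum.
\end{lemma}

\begin{proof}
Each $H_\kappa$ contains the kernel of $\Spin(N)\to\SO(N)$, so we may work in $\SO(N)$. Let $m_{\kappa,\gamma}$ be the distribution of the characteristic polynomial on $V_\kappa$ of a random element of $J$ over $\gamma\in\Lambda$. It suffices to show that $m_{\kappa,\gamma}$ is independent of $\kappa$.

Relabelling the factors of $K$ by $\theta\in S_4$ turns $V_{\kappa\theta}$ into $V_\kappa$ if $\theta$ is even. If $\theta$ is odd, it turns $V_{\kappa\theta}$ into $V_\kappa$ with $P_+$ replaced by $P_-$. In particular $m_{\kappa,\gamma}$ depends only on the parity of $\kappa$.

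Suppose that $\gamma=0$. Then $m_{\kappa,0}$ is the image of $\nu_{\kappa(1)}\otimes\dots\otimes\nu_{\kappa(4)}$ under a linear map which does not depend on $\kappa$. By \eqref{Eq:wedge}, $\sum_\kappa\sgn(\kappa)m_{\kappa,0}=0$. So the even and odd distributions agree.

Suppose that $\gamma_j=1$ for some $j$. Fix $k\in K$, $c\in C$ and an element of $L$ over $\gamma$, and let only the element of $\Sigma$ be random. The element $\gamma$ permutes $\Omega$ in $2$-cycles. The cycle through $\omega$ contributes
\[\det\bigl(x^2-\eta\,R(\omega)(k^2,\,c\,\gamma(c))\bigr),\]
where the signs $\eta$ are uniform and independent for different cycles. If $c_0,c_1$ are the coordinates of $c$ in $C'_{j,0},C'_{j,1}$, then those of $c\,\gamma(c)$ are $c_0c_1$ and $c_1c_0$, which are conjugate. So changing $u'_j$ does not change the distribution of this factor. Changing $u'_j$ is a $\Lambda$-equivariant bijection $\Omega_+\to\Omega_-$. Hence $P_+$ and $P_-$ give the same conditional distribution, and again the even and odd distributions agree.
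\end{proof}

\begin{lemma}
If $\kappa$ is even and $\kappa'$ is odd, then $H_\kappa^0$ and $H_{\kappa'}^0$ are not element-conjugate.
\end{lemma}

\begin{proof}
Otherwise some automorphism $\phi$ of $\mathfrak{j}=\mathfrak{k}\oplus\mathfrak{c}\oplus\mathfrak{l}$ carries the complexification of $V_\kappa$ to that of $V_{\kappa'}$.

Consider the nontrivial representations through which the three-dimensional simple ideals act. Those in $\mathfrak{l}$ act through representations of dimension at most $3$. Each factor of $\mathfrak{k}$ acts through $R_1,\dots,R_5$, all of which occur. The Lie algebras of $C_{j,\epsilon}$ and $C'_{j,\epsilon}$ act through $R_{2j+4}$ and $R_{2j+5}$ respectively. Therefore $\phi$ permutes the factors of $\mathfrak{k}$ by some $\theta\in S_4$, and it sends $R_{u,u'}$ to $R_{u+f,u'+f'}$ for some $f,f'\in\Lambda$. It also preserves $\mathfrak{l}$, the centralizer of $\mathfrak{k}\oplus\mathfrak{c}$.

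The constituents on which $\mathfrak{c}$ acts nontrivially and $\mathfrak{k}$ acts trivially are the $R_{u,u}$. Hence $f=f'$. The constituents on which both act nontrivially are indexed by $\Omega_+$. Hence $\theta$ is even.

In the remaining part of $V_\kappa$, the multiplicity space of the representation $R_1$ of $K_i$ is the natural representation of $L_{\kappa(i)}^0$. For $L_1^0,\dots,L_4^0$, the dimensions of its complex irreducible constituents are
\[(3,3,1,1,1,1),\qquad(4,4,1,1),\qquad(4,3,1,1,1),\qquad(4,3,3).\]
These are distinct, so $\kappa$ and $\kappa'$ differ by $\theta^{\pm1}$. This contradicts their parities.
\end{proof}

\begin{thebibliography}{AYY}

\bibitem[AYY]{AYY} J. An, J.-K. Yu and J. Yu, {\it On the dimension datum of a subgroup and its application to isospectral manifolds}, J. Differential Geom. 94 (2013), 59--85.

\bibitem[Ar]{Ar} J. Arthur, {\it Functoriality and the trace formula}, available at \texttt{math.utoronto.ca/arthur}.

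\bibitem[CFI]{CFI} J.-Y. Cai, M. F\"urer and N. Immerman, {\it An optimal lower bound on the number of variables for graph identification}, Combinatorica 12 (1992), 389--410.

\bibitem[De]{De} P. Deligne, {\it La conjecture de Weil. II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[Dy]{Dy} E. B. Dynkin, {\it Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik 30 (1952), 349--462.

\bibitem[Laf]{Laf} L. Lafforgue, {\it Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002), 1--241.

\bibitem[La]{La} R. P. Langlands, {\it Beyond endoscopy}, in: Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004, 611--697.

\bibitem[Lar]{Lar} M. Larsen, {\it On the conjugacy of element-conjugate homomorphisms}, Israel J. Math. 88 (1994), 253--277.

\bibitem[LP]{LP} M. Larsen and R. Pink, {\it Determining representations from invariant dimensions}, Invent. Math. 102 (1990), 377--398.

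\bibitem[Os]{Os} T. Oshima, {\it A classification of subsystems of a root system}, arXiv:math/0611904.

\bibitem[Wa]{Wa} S. Wang, {\it Dimension data, local and global conjugacy in reductive groups}, arXiv:0707.0144.

\bibitem[We]{We} R. Wendt, {\it Weyl's character formula for non-connected Lie groups and orbital theory for twisted affine Lie algebras}, J. Funct. Anal. 180 (2001), 31--65.

\bibitem[Yu1]{Yu1} J. Yu, {\it On the dimension datum of a subgroup}, Duke Math. J. 165 (2016), 2683--2736.

\bibitem[Yu2]{Yu2} J. Yu, {\it The functorial source problem via dimension data}, arXiv preprint, 2021.

\end{thebibliography}

\end{document}
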